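\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}

\begin{center}
{\bf A Sharp Lower Bound on Exotic Matter for Topological Bridges\\ with Matter-Vacuum Coupling}
\end{center}

\begin{center}
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
A traversable bridge must violate the Null Energy Condition (NEC), even when matter is coupled to a dynamical vacuum. The existing no-go theorems do not say how large the violation must be. We prove the sharp bound. Consider any static, asymptotically flat bridge, with no spatial symmetry and an arbitrary redshift function. In each asymptotic region the NEC violation, integrated with the measure $\sqrt{-g}\,d^3x$, is at least $r_0/(1+z)^2$. Here $4\pi r_0^2$ is the area of the outermost throat and $z$ is the largest redshift outside it. The same bound holds for axisymmetric bridges rotating about their axis. It does not depend on the vacuum energy, the coupling $Q$ or the equation of state, and it is optimal for every $r_0$ and $z$. It follows from a finer inequality which smooth wormholes saturate exactly. At fixed throat size, exotic matter can therefore be made scarce only at the price of a diverging redshift.
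\end{abstract}

\newpage

Morris and Thorne \cite{MT} showed that the throat of a static, spherical wormhole can flare out only if its source violates the Null Energy Condition (NEC). Hochberg and Visser \cite{HV} removed the assumptions of symmetry and time independence, and topological censorship \cite{FSW} provides a global counterpart. All these theorems determine a sign. They show that exotic matter is present, but they do not relate its total amount to the size of the bridge.

The same is true of the recent work on a variable vacuum. Maier \cite{Maier} asked whether an exchange of energy and momentum between matter and vacuum could support a bridge made of ordinary matter. He proved that it cannot for static, spherically symmetric configurations with zero tidal force. Unimodular gravity has field equations of the same form. There the obstruction was obtained for an arbitrary redshift function by Cataldo, Cruz and Salgado \cite{CCS}, and locally, without a metric ansatz, by Past\'en, Bosquez and Cruz \cite{PBC}.

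The literature on the amount of exotic matter seems at first to rule out a quantitative theorem. Visser, Kar and Dadhich \cite{VKD} introduced a volume integral of the radial null energy and made it arbitrarily small at fixed throat radius. Their analysis relies on spherical symmetry, and they left its extension open. The conclusion persists with the measure $\sqrt{-g}\,d^3x$ advocated by Nandi, Zhang and Kumar \cite{NZK}, and Chakrabarti \cite{Chak} has shown that the signed integral can even be positive. On the other hand, Zaslavskii \cite{Zas} found that, in spherical symmetry, removing the exotic matter near the throat produces either a horn or a horizon. Fewster and Roman \cite{FR} constrained such models by quantum inequalities. Thin-shell examples \cite{Visser} suggest a cost comparable to the throat radius unless the throat is close to a horizon. This raises the question of whether a universal minimum cost exists, or whether a suitable shape, rotation or vacuum profile can avoid it.

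In this essay we show that the minimum exists and we compute it. In units $G=c=1$, the total amount $E$ of exotic matter in a bridge joining two asymptotically flat regions, with the same clock rate at both infinities, obeys
\begin{equation}\label{head}
E\ \geq\ \frac{2r_0}{(1+z)^2}.
\end{equation}
Here $4\pi r_0^2$ is the least area of a surface separating the two regions and $z$ is the largest gravitational redshift. The bound holds for static bridges of any shape and topology and for rotating bridges of Teo's type \cite{Teo}. It cannot be improved for any value of $r_0$ and $z$. To our knowledge no bound of this kind was known outside spherical symmetry, even for zero tidal force.

The proof rests on an inequality of Minkowski type, and it borrows several ideas. The lapse-weighted total mean curvature was studied by Brendle, Hung and Wang \cite{BHW}, and the link between the tensor $S$ below and the NEC is known from \cite{WWZ,BF}. McCormick \cite{McC} proved a Minkowski inequality for static vacuum metrics. Harvie and Wang \cite{HW} applied it to the spatial metric multiplied by the fourth power of the lapse, which is again a static vacuum metric. Theirs is the closest earlier result, and it is essentially the static vacuum case of (\ref{goal}) below. The use of $p$-harmonic functions with $p\to1$ comes from \cite{Moser,AFM,BFM}. What we add is an identity, Eq.~(\ref{key}), which shows that the same conformal weight works for arbitrary matter, where the vacuum duality fails, and that the matter then enters only through its null energy.

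We begin with the field equations of an interacting vacuum,
\begin{equation}\label{efe}
G_{\mu\nu}=8\pi\,(T_{\mu\nu}-Vg_{\mu\nu}),\qquad \nabla_\mu T^{\mu\nu}=-Q^\nu,\qquad Q_\nu=-\partial_\nu V .
\end{equation}
The function $V$ is arbitrary, and no form is assumed for $T_{\mu\nu}$. For every null vector $k$,
\begin{equation}\label{null}
R_{\mu\nu}k^\mu k^\nu=8\pi\,T_{\mu\nu}k^\mu k^\nu .
\end{equation}
This is the only consequence of (\ref{efe}) that we use. The geometry is
\begin{equation}\label{metric}
ds^2=-N^2dt^2+h_{ij}\,(dx^i-\omega\eta^i dt)(dx^j-\omega\eta^j dt),
\end{equation}
where all fields are smooth and independent of $t$, and the lapse $N=e^{\Phi}$ is positive. We allow two cases. In the \emph{static} case $\eta=0$, and $h$ and $N$ need have no symmetry. In the \emph{rotating} case $\eta$ generates a circle action preserving $h$, $N$ and the angular velocity $\omega$. The function $\omega$ is otherwise arbitrary, so ergoregions are permitted. From now on $\nabla$, $\Delta$, $\dv$, $\Ric$, the volume element $d\mu$ and the area element $dA$ refer to $h$.

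Let $n=N^{-1}(\partial_t+\omega\eta)$ be the unit normal to the slices. We define the density of NEC violation, and the amount of exotic matter in a region $\Omega$ of a slice, by
\begin{equation}\label{E}
\varepsilon=\max\Big\{0,\ \max_{|v|=1}\big[-T(n+v,n+v)\big]\Big\},\qquad E(\Omega)=\int_\Omega N\varepsilon\,d\mu ,
\end{equation}
with $v$ tangent to the slice. For a static fluid with density $\rho$ and principal pressures $P_i$, $\varepsilon$ is the negative part of $\min_i(\rho+P_i)$. The measure $N\,d\mu=\sqrt{-g}\,d^3x$ counts energy as seen from infinity. Only the violating part is integrated, so ordinary matter elsewhere cannot mask it.

The matter enters the spatial geometry through the tensor
\begin{equation}
S=\Ric-\frac{\nabla^2N}{N}+\frac{\Delta N}{N}\,h .
\end{equation}
Indeed, the extrinsic curvature of the slices is $K=(d\omega\otimes\eta+\eta\otimes d\omega)/2N$, which is trace free. The $3+1$ decomposition of the spacetime Ricci tensor then reads
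\begin{align*}
R(n,n)&=\frac{\Delta N}{N}-|K|^2,\\
R(v,v)&=\Ric(v,v)-\frac{\nabla^2N(v,v)}{N}+\frac{(\pounds_{\omega\eta}K)(v,v)}{N}-2|K(v,\cdot)|^2 .
\end{align*}
For a unit vector $v\perp\eta$ we have $K(v,\cdot)=(\partial_v\omega)\eta/2N$ and $(\pounds_{\omega\eta}K)(v,v)=|\eta|^2(\partial_v\omega)^2/N$. Also $|K|^2=|\eta|^2|\nabla\omega|^2/2N^2$. Hence
\begin{equation}
S(v,v)=R(n,n)+R(v,v)+\frac{|\eta|^2}{2N^2}\Big(|\nabla\omega|^2-(\partial_v\omega)^2\Big).
\end{equation}
The last term is nonnegative, and the first two form the average of $R(k,k)$ over $k=n\pm v$. By (\ref{null}),
\begin{equation}\label{Seps}
S(v,v)\geq-8\pi\varepsilon\qquad\text{for every unit vector } v\perp\eta .
\end{equation}
In the static case $R(n,v)=0$, so that $S(v,v)=8\pi T(n+v,n+v)$ for every unit vector $v$.

We first treat one side of the bridge. By an \emph{exterior} we mean a complete, connected three-manifold $\Omega$ carrying the data (\ref{metric}), with smooth, compact, nonempty boundary $\Sigma$ and one asymptotically flat end. Thus, outside a compact set, $\Omega$ is the complement of a ball in $\mathbb R^3$, and for some $\gamma>0$
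\begin{equation}\label{AF}
\partial^m(h_{ij}-\delta_{ij})=O(r^{-\gamma-m}),\qquad \partial^m(N-1)=O(r^{-\gamma-m}),\qquad m=0,1,2,
\end{equation}
where $r=|x|$. The topology is unrestricted and $\Sigma$ may be disconnected. In the rotating case the circle acts on $\Omega$. We write $\Omega_R$ for the compact part of $\Omega$ inside the coordinate sphere $r=R$. The mean curvature $H$ of $\Sigma$ is the divergence of the unit normal pointing into $\Omega$, so that a throat has $H=0$. We define the \emph{redshifted radius} $r_*$ by
\begin{equation}\label{rstar}
4\pi r_*^2=\inf_{\Sigma'}\int_{\Sigma'}N^4\,dA ,
\end{equation}
where $\Sigma'$ runs over the smooth closed surfaces separating $\Sigma$ from infinity. With $H_+=\max\{H,0\}$, our aim is to prove
\begin{equation}\label{goal}
E(\Omega)+\frac1{8\pi}\int_\Sigma NH_+\,dA\ \geq\ r_* .
\end{equation}
We may assume that $E(\Omega)$ is finite.

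Without symmetry there is no preferred radial coordinate, so we construct a substitute. For $1<p\leq2$ consider
\begin{equation}\label{pde}
\mathcal Lu:=\dv\big(N^{p+3}|\nabla u|^{p-2}\nabla u\big)=0,\qquad u|_\Sigma=1,\qquad u\to0\ \text{ at infinity}.
\end{equation}
This is the $p$-Laplace equation of the metric $N^{2(p+3)/(3-p)}h$, and we use the following standard facts about it. The Dirichlet problem is weakly solvable on compact smooth domains, sub- and supersolutions obey the comparison principle, and nonnegative solutions obey the Harnack inequality \cite{HKM}. Bounded solutions satisfy local $C^{1,\alpha}$ estimates, also up to a smooth boundary on which they are constant \cite{reg}. Where $\nabla u\neq0$ the equation is nondegenerate, so $u$ is smooth there, up to the boundary.

To control the solution at infinity, set
\begin{equation}
w_\pm(r)=\int_r^\infty\Big[s^{-2}\big(1\mp s^{-\gamma/2}\big)\Big]^{1/(p-1)}ds .
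\end{equation}
Both functions are asymptotic to $r^{-a}/a$, where $a=(3-p)/(p-1)$. By (\ref{AF}),
\[
\mathcal Lw_\pm=-\dv\Big(r^{-2}\big(1\mp r^{-\gamma/2}\big)N^{p+3}|\nabla r|^{p-2}\nabla r\Big)=\mp\frac\gamma2\,r^{-3-\gamma/2}+O(r^{-3-\gamma}),
\]
uniformly in $p$. We can therefore fix $R_0$, independent of $p$ and with $R_0^{-\gamma/2}\leq1/2$, such that $w_+$ is a supersolution and $w_-$ a subsolution for $r\geq R_0$.

Now solve $\mathcal Lu=0$ on $\Omega_R$ with the values $1$ on $\Sigma$ and $0$ at $r=R$. These solutions lie in $[0,1]$, increase with $R$, and are bounded by $w_+/w_+(R_0)$ for $r\geq R_0$. Their limit $u$ solves (\ref{pde}) and is positive by the Harnack inequality. Comparison gives a constant $c>0$, depending on $p$, such that
\begin{equation}\label{barrier}
c\,w_-\leq u\leq \frac{w_+}{w_+(R_0)}\qquad (r\geq R_0).
\end{equation}
Comparison also shows that the solution is unique. It is therefore invariant under the circle action, and $\nabla u\perp\eta$.

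The behavior of the derivatives follows from a scaling argument of the kind used in \cite{KV}. By (\ref{barrier}), $L=\limsup_{r\to\infty}r^au$ is finite and positive. Choose points $x_j$ with $R_j=|x_j|\to\infty$ and $R_j^au(x_j)\to L$, and put $u_j(x)=R_j^au(R_jx)$. The rescaled metric and lapse tend to their flat values in $C^2_{\rm loc}(\mathbb R^3\setminus\{0\})$. By the $C^{1,\alpha}$ estimates, a subsequence of $u_j$ converges in $C^1_{\rm loc}$ to a Euclidean $p$-harmonic function $u_\infty\leq L|x|^{-a}$, with equality at some point of the unit sphere. The function $L|x|^{-a}$ is also $p$-harmonic. At any contact point the two gradients agree and are nonzero, so nearby the difference solves a linear uniformly elliptic equation. By the strong maximum principle the contact set is open as well as closed, and hence $u_\infty=L|x|^{-a}$. Since this limit has no critical points, Schauder estimates improve the convergence to
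\begin{equation}\label{blow}
u_j\to L|x|^{-a}\qquad\text{in } C^2_{\rm loc}(\mathbb R^3\setminus\{0\}).
\end{equation}

It is convenient to write
\begin{equation}
q=N|\nabla u|,\qquad \nu=-\frac{\nabla u}{|\nabla u|},\qquad \beta=\frac{p-1}{2},
\end{equation}
so that $(a+1)\beta=1$. Equation (\ref{pde}) says that the continuous vector field $N^4q^{2\beta}\nu$ is divergence free. Call its flux $C_p$. We evaluate it on $\Sigma$ and, using (\ref{blow}), on the spheres $r=R_j$. We also multiply (\ref{pde}) by $u$ and integrate by parts. The results are
\begin{equation}\label{flux}
C_p=\int_\Sigma N^4q^{2\beta}\,dA=4\pi(aL)^{2\beta}=\int_\Omega N^3q^p\,d\mu .
\end{equation}

As $p\to1$, this flux controls the redshifted radius. The bracket in the definition of $w_+$ is at least halved when $s\geq R_0$ is doubled. Hence (\ref{barrier}) gives $u\leq\delta_p:=2^{1-1/(p-1)}$ for $r\geq2R_0$, and $\delta_p\to0$ as $p\to1$. Every level set of $u$ with value in $(\delta_p,1)$ thus lies in the fixed compact set $\Omega_{2R_0}$ and separates $\Sigma$ from infinity. Apply Sard's theorem and the coarea formula to smooth functions approximating $u$ in $C^1$, and then use H\"older's inequality:
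\[
4\pi r_*^2\,(1-\delta_p)\leq\int_{\Omega_{2R_0}}N^4|\nabla u|\,d\mu=\int_{\Omega_{2R_0}}N^3q\,d\mu\leq C_p^{1/p}\Big(\int_{\Omega_{2R_0}}N^3d\mu\Big)^{1-1/p}.
\]
It follows that
\begin{equation}\label{cap}
\liminf_{p\to1}C_p\geq4\pi r_*^2 .
\end{equation}

We also need an upper bound on $\Sigma$. Let $d$ be the distance to $\Sigma$, which is smooth on a collar $d\leq d_0$. Let $B$ be a constant larger than $|\Delta d|+5|\nabla\ln N|$ on the collar, and put $\kappa=B/(p-1)$. For $w=(e^{-\kappa d}-e^{-\kappa d_0})/(1-e^{-\kappa d_0})$, the quantity $\mathcal Lw$ is a positive multiple of
\[
B-\Delta d-(p+3)\langle\nabla\ln N,\nabla d\rangle>0 .
\]
So $w\leq u\leq1$ on the collar, and $|\nabla u|\leq\kappa/(1-e^{-Bd_0})$ on $\Sigma$. Since $(p-1)^{-\beta}\to1$,
\begin{equation}\label{bdry}
\limsup_{p\to1}\ \max_\Sigma q^\beta\leq1 .
\end{equation}
In particular, by (\ref{flux}), $C_p$ stays bounded as $p\to1$.

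We now derive the identity which takes the place of the flare-out condition. On the set $q>0$, let $H=\dv\nu$ be the mean curvature of the level surfaces of $u$. Let $\sigma$ be the trace-free part of their second fundamental form, and let $D$ be the gradient along them. Then $\nabla_\nu\nu=D\ln|\nabla u|$. The Ricci identity and the decomposition $DN=\nabla N-(\partial_\nu N)\nu$ give, respectively,
\begin{align*}
\dv(H\nu-\nabla_\nu\nu)&=\tfrac12H^2-|\sigma|^2-\Ric(\nu,\nu),\\
\dv(DN)&=\Delta N-\nabla^2N(\nu,\nu)-H\partial_\nu N-\langle\nabla N,\nabla_\nu\nu\rangle .
\end{align*}
Consider the vector field
\begin{equation}
W=N\,(H\nu-D\ln q)=N\,(H\nu-\nabla_\nu\nu)-DN .
\end{equation}
In its divergence the terms $\langle\nabla N,\nabla_\nu\nu\rangle$ cancel, and the second derivatives of $N$ combine with $\Ric$ to form $S$:
\begin{equation}\label{divW}
\dv W=N\Big[\tfrac12H\,(H+4\,\partial_\nu\ln N)-|\sigma|^2-S(\nu,\nu)\Big].
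\end{equation}
The first term has no sign, and the weight in (\ref{pde}) was chosen to remove it. Indeed (\ref{pde}) reads $H+4\,\partial_\nu\ln N=-2\beta\,\partial_\nu\ln q$, so that
\begin{equation}\label{cross}
\langle\nabla\ln q,W\rangle=-N\Big[\frac1{2\beta}H\,(H+4\,\partial_\nu\ln N)+|D\ln q|^2\Big].
\end{equation}
Combining (\ref{divW}) and (\ref{cross}) we obtain
\begin{equation}\label{key}
\dv\big(q^\beta W\big)=-Nq^\beta\Big[S(\nu,\nu)+|\sigma|^2+\beta\,|D\ln q|^2\Big].
\end{equation}

Put $f=N\max\{0,-S(\nu,\nu)\}$ where $q>0$, and $f=0$ elsewhere. The right side of (\ref{key}) is at most $fq^\beta$. Because $\nu\perp\eta$, Eqs.~(\ref{Seps}) and (\ref{AF}) imply
\begin{equation}\label{f}
f\leq8\pi N\varepsilon,\qquad f\leq c_1N^3,
\end{equation}
where $c_1=1+\sup_\Omega |S|/N^2$ is finite and independent of $p$.

The function $u$ may have critical points, where $W$ is undefined, so the integration of (\ref{key}) needs care. Take a smooth nondecreasing function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $s>0$ the field $Z_s=\chi(q/s)\,q^\beta W$, extended by zero, is smooth on all of $\Omega$. Since $-H(H+4y)\leq4y^2$ for every real $y$, Eq.~(\ref{cross}) gives
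\[
\langle\nabla\ln q,W\rangle\leq\frac2\beta\,N|\nabla\ln N|^2 .
\]
This upper bound involves no derivatives of $u$. The factor $\chi'(q/s)$ vanishes unless $s\leq q\leq2s$, and therefore
\begin{equation}\label{cut}
\dv Z_s\leq fq^\beta+\frac{4\max\chi'}{\beta}\,(2s)^\beta N|\nabla\ln N|^2 .
\end{equation}

We integrate (\ref{cut}) over $\Omega_{R_j}$ and let $s\to0$ with $p$ and $j$ fixed. The last term disappears. At points of $\Sigma$ with $q>0$, $\nu$ is the normal pointing into $\Omega$, and $\langle Z_s,\nu\rangle\leq Nq^\beta H_+$. On the sphere $r=R_j$, Eq.~(\ref{blow}) gives $R_jq^\beta\to(aL)^\beta$ and $R_jW\to2\partial_r$ uniformly. The flux of $q^\beta W$ through this sphere thus tends to $8\pi(aL)^\beta$, which equals $(16\pi C_p)^{1/2}$ by (\ref{flux}). Letting $j\to\infty$ we find
\begin{equation}\label{pineq}
(16\pi C_p)^{1/2}\leq\int_\Sigma Nq^\beta H_+\,dA+\int_\Omega fq^\beta\,d\mu .
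\end{equation}
By H\"older's inequality, (\ref{f}) and (\ref{flux}),
\[
\int_\Omega fq^\beta d\mu\leq\Big(\int_\Omega f\,d\mu\Big)^{1-\beta/p}\Big(\int_\Omega fq^p\,d\mu\Big)^{\beta/p}\leq\big(8\pi E(\Omega)\big)^{1-\beta/p}\,(c_1C_p)^{\beta/p}.
\]
Finally let $p\to1$. Since $\beta\to0$ and $C_p$ is bounded, the upper limit of the last expression is at most $8\pi E(\Omega)$. By (\ref{bdry}), that of the boundary term in (\ref{pineq}) is at most $\int_\Sigma NH_+\,dA$. By (\ref{cap}), the lower limit of the left side is at least $8\pi r_*$. We have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\Omega$ be a static or rotating exterior satisfying (\ref{efe}), with any $V$ and $Q$. Then (\ref{goal}) holds. In particular, if $\Sigma$ is a throat, or more generally if $H\leq0$ on $\Sigma$, then $E(\Omega)\geq r_*$.}
\medskip

A throat need not be assumed, because nontrivial topology produces one. Let the whole slice $M$ be connected, orientable and without boundary, and let it consist of a compact set and finitely many ends, at least one. In the $i$th end suppose that (\ref{AF}) holds for $h$ and $N/N_i$, where $N_i>0$ is a constant.

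We use Lemma 4.1 of Huisken and Ilmanen \cite{HI}, which rests on the work of Meeks, Simon and Yau \cite{MSY} and needs no energy condition. Remove from $M$ the closure of the union of all closed immersed minimal surfaces, together with the bounded components of its complement. The lemma states that the metric completion $\Omega_i$ of each remaining component is diffeomorphic to $\mathbb R^3$ minus finitely many open balls. Its boundary is minimal and has least area in its homology class. The decay rate in (\ref{AF}) plays no role here. Large coordinate spheres are strictly mean convex, so closed minimal surfaces cannot reach them, and the metric can be flattened arbitrarily far out while keeping this property.

There is thus one $\Omega_i$ for each end, and their interiors are disjoint. They are canonically defined, so the circle action preserves them in the rotating case. If $M$ is not diffeomorphic to $\mathbb R^3$, each of them has a nonempty boundary, the \emph{outermost throat} of that end. Write $4\pi r_i^2$ for its total area, and set
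\begin{equation}
1+z_i=\sup_{\Omega_i}\frac{N_i}{N}.
\end{equation}
In the static case $z_i$ is the largest redshift of light sent to infinity by a source at rest in $\Omega_i$. In the rotating case it has the same meaning for sources and photons of zero angular momentum. Rescale $t$ so that the lapse is $N/N_i$. Then (\ref{rstar}) and the least-area property give $r_*\geq r_i/(1+z_i)^2$, and Theorem 1 yields our main result.

\medskip
\noindent{\bf Theorem 2.} {\it Let (\ref{metric}) be a static or rotating solution of (\ref{efe}), with any $V$ and $Q$, whose slice $M$ is as above and is not diffeomorphic to $\mathbb R^3$. Then for every end
\begin{equation}\label{main}
\frac{E(\Omega_i)}{N_i}\ \geq\ \frac{r_i}{(1+z_i)^2}\ >\ 0 .
\end{equation}
In particular, suppose that $M$ has two ends with $N_1=N_2=1$. Let $4\pi r_0^2$ be the least area of a surface separating them, and let $1+z=\sup_M N^{-1}$. Then $E(M)\geq2r_0/(1+z)^2$.}
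\medskip

The last statement follows by adding the two inequalities (\ref{main}), since $r_i\geq r_0$ and $z_i\leq z$. The case of a single end is also covered, and includes a handle whose two mouths open into the same universe.

It remains to show that these bounds are sharp. Consider the static metrics
\begin{equation}\label{ex}
ds^2=-\frac{\psi}{r}\,dt^2+\frac{r}{\psi}\,d\ell^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \ell\in\mathbb R .
\end{equation}
Let $r(\ell)$ and $\psi(\ell)$ be smooth, positive, even and convex, with slope $1$ for large $\ell$, and let $r''(0)>0$. Then $\ell=0$ is a throat of radius $r_0=r(0)$. For large $|\ell|$ the metric is exactly Schwarzschild, with $2m=r-\psi$. Any $V$ may be chosen, and (\ref{efe}) then defines $T_{\mu\nu}$. The radial and tangential eigenvalues of $S$ are
\begin{equation}
S_\parallel=-\frac{2\psi r''}{r^2},\qquad S_\perp=\frac34S_\parallel+\frac{1-\psi'r'}{r^2}+\frac{\psi''}{2r}.
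\end{equation}
Since $r''\geq0$, $\psi''\geq0$ and $\psi'r'\leq1$, we have $S_\parallel\leq\min\{0,S_\perp\}$, and so $8\pi\varepsilon=-S_\parallel$. After integration over angles $N\,d\mu$ becomes $4\pi r^2d\ell$, and each side of the bridge contributes
\begin{equation}\label{Eex}
E(\{\ell\geq0\})=\int_0^\infty\psi\,r''\,d\ell .
\end{equation}
A surface separating the throat from infinity covers every angular direction, and on it $N^4dA$ is at least $\psi^2$ times the element of solid angle. Hence $r_*=\psi(0)$. The same argument without the weight shows that the least separating area is $4\pi r_0^2$.

Fix a length $\lambda>0$. Choose $r'=1$ for $\ell\geq\lambda$. Let $\psi$ equal a constant $\psi_0$ for $|\ell|\leq\lambda$, and let $\psi'=1$ for $\ell\geq2\lambda$. Then (\ref{Eex}) equals $\psi_0=r_*$, so \emph{these smooth wormholes attain equality in Theorem 1}. Moreover $r\leq r_0+|\ell|$ and $\psi\geq\psi_0+\max\{0,|\ell|-2\lambda\}$, whence
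\[
\min\Big\{1,\frac{\psi_0}{r_0+2\lambda}\Big\}\leq\inf N^2\leq\min\Big\{1,\frac{\psi_0}{r_0}\Big\}.
\]
Given $z\geq0$, vary $\psi_0$ with $\psi-\psi_0$ held fixed. By continuity, some $\psi_0\leq(r_0+2\lambda)/(1+z)^2$ gives $\inf N=1/(1+z)$. For this bridge
\begin{equation}
\frac{2r_0}{(1+z)^2}\leq E(M)\leq\frac{2(r_0+2\lambda)}{(1+z)^2}.
\end{equation}
As $\lambda$ is arbitrary, the right side of (\ref{head}) is the exact infimum of $E$ for every $r_0>0$ and $z\geq0$. The bound is also sharp within the zero-tidal-force class studied in \cite{Maier}: the choice $\psi=r$ gives $N\equiv1$ and $E(M)\leq2(r_0+\lambda)$. In spherical symmetry the lower bound itself is just an integration of $S_\parallel$. The content of the theorems is that no change of shape or topology, and no rotation of the form (\ref{metric}), does better than the best spherical bridge.

These results reconcile the no-go theorems with the examples of arbitrarily small exotic matter. Read as a condition on the redshift, (\ref{head}) becomes
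\begin{equation}
1+z\ \geq\ \Big(\frac{2c^4r_0}{GE}\Big)^{1/2}
\end{equation}
in ordinary units. The approach to a horizon seen in \cite{VKD,Zas} is therefore unavoidable even without spherical symmetry, and it must occur at least at this rate. A throat of radius one meter with no redshift requires $E/c^2$ of at least about $2.7\times10^{27}$~kg, or $1.4$ Jupiter masses. Reducing this to one kilogram requires a redshift above $5\times10^{13}$. No quantum inequality enters these estimates. Since only (\ref{null}) was used, they hold equally in general relativity, in unimodular gravity and for any running vacuum at fixed Newton constant.

Theorem 1 has content for ordinary matter as well. If the NEC holds outside a surface $\Sigma$ with $H\geq0$, it reduces to
\begin{equation}
\int_\Sigma NH\,dA\ \geq\ \Big(16\pi\inf_{\Sigma'}\int_{\Sigma'}N^4\,dA\Big)^{1/2}.
\end{equation}
For a convex surface in flat space this is Minkowski's classical inequality. It extends the static vacuum inequality of \cite{McC,HW}, in its conformal form, to arbitrary NEC-respecting matter, to a variable vacuum and to rotation.

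Unlike the local no-go theorems, a bound on the total amount needs a condition at infinity. If in (\ref{ex}) we take $\psi=r$ and let the slope level off at a small value, the bridge opens into two narrow cones and (\ref{Eex}) is as small as we like. We have used asymptotic flatness, and we make no claim for (anti-)de Sitter ends, for time-dependent bridges, or for stationary metrics outside the class (\ref{metric}). Within that class the minimum amount of exotic matter is fixed by the area of the throat and the depth of the gravitational well, and no matter-vacuum coupling can lower it.

\end{document}
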